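\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Hhom}{\mathcal{F}_{hom}}
\newcommand{\ex}{\mathrm{ex}}

\title{An Elementary Proof of Additive Approximation\\ for Generalized Tur\'an Questions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}
\maketitle

\begin{abstract}
Write $\ex(G,T,\FF)$ for the largest number of copies of a graph $T$ that an $\FF$-free subgraph of $G$ can contain. Alon and Shikhelman proved that when $T$, a finite family $\FF$ and $\epsilon>0$ are fixed, this number can be estimated to within $\epsilon v(G)^{v(T)}$ in deterministic polynomial time. We give a short proof from first principles, with no appeal to a regularity, counting or removal lemma. One more short argument extends the result to infinite families.
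\end{abstract}

\section{Introduction}

An \textit{edge deletion problem} asks how much of an input graph can be kept if what remains must have a prescribed property. Many such problems are NP-hard, as shown by Yannakakis \cite{Y}, and so one looks for approximate answers. Alon, Shapira and Sudakov \cite{ASS} showed that for every monotone property the number of edges that can be kept may be estimated efficiently to within $\epsilon n^2$, where $n$ is the number of vertices. In the generalized Tur\'an questions of \cite{ASh16} one counts copies of a fixed graph instead of edges.

\begin{definition}
Let $\N(H,T)$ be the number of copies of $T$ in $H$. Given a family of graphs $\FF$, let $\ex(G,T,\FF)$ be the maximum of $\N(H,T)$ over the $\FF$-free subgraphs $H$ of $G$.
\end{definition}

The following is the main result of Alon and Shikhelman \cite{ASh}.

\begin{theorem}[\cite{ASh}]\label{thm:main}
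Fix a graph $T$, a finite family of graphs $\FF$ and $\epsilon>0$. Then $\ex(G,T,\FF)$ can be computed for an $n$-vertex input graph $G$, with additive error at most $\epsilon n^{v(T)}$, in deterministic polynomial time.
\end{theorem}

The same paper conjectures when a substantially smaller error is NP-hard to achieve; see \cite{CHLMX} and \cite{GLS} for recent progress on that question.

The proof in \cite{ASh} rests on an algorithmic strong regularity lemma for $G$, on Szemer\'edi's regularity lemma \cite{Sz} for an optimal subgraph, and on embedding and counting lemmas for regular pairs. Its main step compares the two resulting weighted cluster graphs. Here we give a proof that needs neither these results nor this comparison. It has two steps.

\begin{enumerate}
\item After a few edges are deleted, an $\FF$-free graph maps homomorphically to a graph $R$ of bounded size to which no member of $\FF$ maps. To see this we keep cutting sparse rectangles out of the adjacency matrix. The process stops simply because the matrix has only $n^2$ entries.
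\item It remains to color the vertices of $G$ by those of $R$ so that many copies of $T$ are mapped into $R$. Split $V(G)$ into a bounded number of small blocks. At little cost, each block can be recolored so that the color of a vertex depends only on its neighbors in a set of bounded size. There are polynomially many such colorings, and the algorithm tries them all.
\end{enumerate}

Both steps have precedents. The statement of the first is a known consequence of the regularity lemma, studied by Hoppen, Kohayakawa, Lang, Lefmann and Stagni \cite{HKLLS} and by Fox and Zhao \cite{FZ}. The work closest to ours is \cite{HKLLS}, where a form of it is derived from the removal and weak regularity lemmas and used to turn the edge deletion problem (the case $T=K_2$) into a problem about vertex partitions. More recently, Carenini and Seth \cite{CS} reduced distance estimation for any testable property to a vertex labeling problem, by a weak regularity argument applied to the tester.

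Our cutting process is a stripped-down, one-sided form of Szemer\'edi's iteration, with area in place of the mean square density. Fox \cite{Fox} also refines partitions along sparse pairs, and measures progress by entropy. Pairs with no large sparse subpair, and the greedy embedding into them, are standard; see \cite{GRR} and \cite{PRR}. The second step adapts to copies of $T$ the sampling method developed for Max-Cut and related problems by Fernandez de la Vega \cite{FV} and by Goldreich, Goldwasser and Ron \cite{GGR}; see also \cite{AKK}. What we add is the short proof of the first step and the observation that these two steps alone give Theorem \ref{thm:main}.

Section \ref{sec:aux} sets up the notation and carries out the first step. The second step is the main lemma, proved in Section \ref{sec:main}. The algorithm appears in Section \ref{sec:proof}, and Section \ref{sec:remarks} discusses infinite families and the running time.

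\section{Definitions and Auxiliary Results}\label{sec:aux}

Put $t=v(T)$, and let $f$ be the largest number of vertices in a member of $\FF$. We assume that $\FF$ is nonempty, that each of its members has an edge, and that the maximum defining $\ex(G,T,\FF)$ is taken over spanning subgraphs.\footnote{Nothing is lost in Theorem \ref{thm:main}. If $\FF$ is empty, just count the copies of $T$. An $\FF$-free subgraph with at least $f$ vertices stays $\FF$-free when isolated vertices are added. Smaller subgraphs contain only $O(1)$ copies of $T$, and if $\FF$ has an edgeless member then every $\FF$-free subgraph is of this kind. Inputs of bounded size are handled by exhaustive search.}

\subsection{Colorings and Homomorphisms}

\begin{definition}
An $R$-coloring of a graph $G$, where $R$ is a graph, is an arbitrary map $\sigma:V(G)\to V(R)$. Let $G_\sigma$ be the spanning subgraph of $G$ formed by the edges $uv$ with $\sigma(u)\sigma(v)\in E(R)$. We say that $\sigma$ loses the other edges of $G$.
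\end{definition}

A homomorphism is thus a coloring that loses no edges. As in \cite{ASh}, call $R$ \textit{$\Hhom$-free} if no member of $\FF$ has a homomorphism to $R$. In that case $G_\sigma$ is $\FF$-free for every $R$-coloring $\sigma$, because the restriction of $\sigma$ to any subgraph of $G_\sigma$ is a homomorphism.

\subsection{Holes and Greedy Embedding}

Fix $0<\delta<1$ and a graph $H$, and put $\rho=\delta^f/f$.

\begin{definition}
Let $A,B\subseteq V(H)$ be nonempty, possibly equal, sets. A hole in $A\times B$ is a rectangle $X\times Y\subseteq A\times B$ with $|X|\geq\rho|A|$ and $|Y|\geq\rho|B|$, in which fewer than $\delta|X||Y|$ of the ordered pairs are adjacent in $H$.
\end{definition}

Note that $A\times B$ has a hole if and only if $B\times A$ has one.

\begin{lemma}\label{lem:embed}
Let $F$ be a graph on $\{1,\dots,h\}$ with $h\leq f$, and let $A_1,\dots,A_h\subseteq V(H)$ be sets of size at least $1/\rho$, not necessarily distinct. If $A_i\times A_j$ has no hole whenever $ij\in E(F)$, then $H$ contains a copy of $F$.
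\end{lemma}

\begin{proof}
Start with $C_j=A_j$ for all $j$. In step $i=1,\dots,h$ we pick an unused vertex $v_i\in C_i$, and for each neighbor $j>i$ of $i$ in $F$ we remove from $C_j$ the vertices not adjacent to $v_i$. We ensure that each $C_j$ retains at least a $\delta$-fraction of its vertices in each step, so that $|C_j|\geq\delta^f|A_j|\geq\rho|A_j|$ at all times.

Consider step $i$. Each $j<i$ rules out the single vertex $v_j$, and $1\leq\rho|A_i|$. Each neighbor $j>i$ rules out the set $X_j$ of vertices in $A_i$ with fewer than $\delta|C_j|$ neighbors in $C_j$. Here $|X_j|<\rho|A_i|$, since otherwise $X_j\times C_j$ would be a hole in $A_i\times A_j$. Altogether at most
\[
(h-1)\rho|A_i|<\delta^f|A_i|\leq|C_i|
\]
vertices are ruled out, so $v_i$ can be chosen. The map $i\mapsto v_i$ embeds $F$ in $H$.
\end{proof}

\subsection{Cutting Out the Holes}

\begin{lemma}\label{lem:hom}
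For every finite $\FF$ and $0<\delta<1$ there are integers $K$ and $n_0$ with the following property. If $H$ is an $\FF$-free graph on $n\geq n_0$ vertices, then there are an $\Hhom$-free graph $R$ on at most $K$ vertices and an $R$-coloring of $H$ that loses at most $3\delta n^2$ edges.
\end{lemma}

\begin{proof}
Let $V=V(H)$. We maintain a partition $P$ of $V$, and call the sets $A\times B$ with $A,B\in P$ its \textit{cells}. We also maintain a union of cells $Z\subseteq V\times V$ that contains at most $\delta|Z|$ adjacent pairs. Initially $P=\{V\}$ and $Z=\emptyset$. A cell is \textit{bad} if it is disjoint from $Z$ and has a hole.

As long as the bad cells cover more than $\delta n^2$ pairs, do the following. Choose one hole $X\times Y$ in every bad cell, add all these holes to $Z$, and refine $P$ by all the chosen sets $X$ and $Y$. The new $Z$ is a union of new cells. It still contains at most $\delta|Z|$ adjacent pairs, since the holes are disjoint from each other and from the old $Z$.

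Each round adds more than $\rho^2\delta n^2$ pairs to $Z$, so there are at most $1/(\rho^2\delta)$ rounds. If a round starts with $k$ parts, then each part is cut by at most $2k$ sets, and the round ends with at most $k4^k$ parts. Hence the final partition has at most $K$ parts, where $K$ depends only on $f$ and $\delta$.

Call a final part \textit{large} if it has at least $1/\rho$ vertices, and take $n_0=\lceil K/(\rho\delta)\rceil$. Then fewer than $K/\rho\leq\delta n$ vertices lie outside the large parts. Let $R$ be the graph on the large parts in which $A$ and $B$ are joined when $A\times B$ has no hole. By Lemma \ref{lem:embed}, a homomorphism from some $F\in\FF$ to $R$ would yield a copy of $F$ in $H$. Thus $R$ is $\Hhom$-free, and in particular it has no loops.

Color each vertex of a large part by that part, and color the remaining vertices arbitrarily. If an edge $uv$ is lost, then either it has an end outside the large parts, or $(u,v)$ lies in $Z$, or $(u,v)$ lies in a bad cell. Each of the three cases accounts for at most $\delta n^2$ edges.
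\end{proof}

\section{The Main Lemma}\label{sec:main}

We will apply Lemma \ref{lem:hom} to an optimal subgraph of $G$, which the algorithm does not know. The next lemma replaces the resulting coloring by one from a short list that depends only on $G$ and $R$.

Let $G$ have $n\geq t$ vertices, and fix any partition of $V(G)$ into $m$ \textit{blocks} of size at most $\lceil n/m\rceil$. For $S\subseteq V(G)$, call a coloring \textit{$S$-simple} if two vertices get the same color whenever they lie in the same block and have the same $G$-neighbors in $S$.

\begin{lemma}\label{lem:main}
Let $R$ be a graph on $\{1,\dots,k\}$. For every $R$-coloring $\sigma$ of $G$ there are a set $S$ of at most $tm^3$ vertices and an $S$-simple $R$-coloring $\tau$ such that
\[
\N(G_\tau,T)\geq \N(G_\sigma,T)-\frac{t(t+k)}{m}\,n^t .
\]
\end{lemma}

\begin{proof}
Given any coloring $\sigma$ and any block $B$, we recolor $B$ so that the color of $v\in B$ depends only on its neighbors in a set $S_B$ of at most $tm^2$ vertices, while the number of copies of $T$ drops by at most $t(t+k)|B|n^{t-1}/m$. Doing this for the blocks one after another, and taking $S=\bigcup_B S_B$, proves the lemma.

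Let $v\in B$, let $a$ be a color, and let $Y$ be a set of $t-1$ vertices. If $Y$ meets $B$, put $g(v,a,Y)=0$. Otherwise let $g(v,a,Y)$ be the number of copies of $T$ in $G$ with vertex set $Y\cup\{v\}$ that lose no edge when $v$ is colored $a$ and $Y$ is colored by $\sigma$. Then $0\leq g\leq t!$, and $g(v,a,Y)$ depends on $v$ only through its set of neighbors in $Y$. Let $\mu(v,a)$ be the average of $g(v,a,Y)$ over all $Y$. For every coloring $\tau$ that agrees with $\sigma$ outside $B$, the number of copies of $T$ in $G_\tau$ with exactly one vertex in $B$ is
\begin{equation}\label{eq:one}
\binom{n}{t-1}\sum_{v\in B}\mu(v,\tau(v)).
\end{equation}

Draw $m^2$ sets $Y$ independently and uniformly, and let $\hat\mu(v,a)$ be the average of $g(v,a,Y)$ over this sample. It has mean $\mu(v,a)$ and variance at most $(t!/m)^2$, so $\E|\hat\mu(v,a)-\mu(v,a)|\leq t!/m$. We can therefore fix a sample for which
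\begin{equation}\label{eq:sample}
\sum_{v\in B}\sum_{a=1}^k|\hat\mu(v,a)-\mu(v,a)|\leq \frac{k\,t!\,|B|}{m}.
\end{equation}
Let $S_B$ be the union of the sampled sets. For $v\in B$ let $\tau(v)$ be the smallest color $a$ that maximizes $\hat\mu(v,a)$, and let $\tau=\sigma$ outside $B$. For $v\in B$ the color $\tau(v)$ depends only on the neighbors of $v$ in $S_B$, as required. Moreover, since $\hat\mu(v,\tau(v))\geq\hat\mu(v,\sigma(v))$,
\[
\mu(v,\sigma(v))-\mu(v,\tau(v))\leq\sum_{a=1}^k|\hat\mu(v,a)-\mu(v,a)|.
\]
By (\ref{eq:one}) and (\ref{eq:sample}), the number of copies with exactly one vertex in $B$ drops by at most
\[
\binom{n}{t-1}\frac{k\,t!\,|B|}{m}\leq \frac{tk|B|n^{t-1}}{m}.
\]
Copies that avoid $B$ are unaffected. Finally, as $|B|-1<n/m$, the total number of copies with two or more vertices in $B$ is at most $t^2|B|(|B|-1)n^{t-2}\leq t^2|B|n^{t-1}/m$. Adding the two bounds completes the proof.
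\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We may assume $\epsilon<1$. Let $K$ and $n_0$ be given by Lemma \ref{lem:hom} for $\delta=\epsilon/(6t^2)$, and put
\[
m=\lceil 2t(t+K)/\epsilon\rceil,\qquad q=tm^3 .
\]
If $n<\max\{n_0,t\}$, solve the problem by exhaustive search. Otherwise split $V(G)$ into $m$ blocks of size at most $\lceil n/m\rceil$ and proceed as follows.

\begin{quote}
Go over all $\Hhom$-free graphs $R$ on $\{1,\dots,k\}$ with $k\leq K$, all sets $S$ of at most $q$ vertices of $G$, and all $S$-simple $R$-colorings $\tau$. Output the largest value of $\N(G_\tau,T)$.
\end{quote}

There are $O(1)$ graphs $R$ and $O(n^q)$ sets $S$. For each choice of these there are at most $K^{m2^q}=O(1)$ colorings $\tau$, and $\N(G_\tau,T)$ is found by inspecting all sets of $t$ vertices. The algorithm is thus deterministic and runs in polynomial time.

Every $G_\tau$ it examines is an $\FF$-free subgraph of $G$, so the output is at most $\ex(G,T,\FF)$. For the other direction, let $H$ be an $\FF$-free spanning subgraph of $G$ with $\N(H,T)=\ex(G,T,\FF)$, and let $R$ and $\sigma$ be the graph and the coloring that Lemma \ref{lem:hom} provides for $H$. An edge lies in at most $t^2n^{t-2}$ copies of $T$, and hence
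\[
\N(G_\sigma,T)\geq\N(H_\sigma,T)\geq \N(H,T)-3\delta t^2n^t=\ex(G,T,\FF)-\frac{\epsilon}{2}n^t .
\]
By Lemma \ref{lem:main}, one of the colorings $\tau$ examined by the algorithm satisfies
\[
\N(G_\tau,T)\geq \N(G_\sigma,T)-\frac{\epsilon}{2}n^t\geq \ex(G,T,\FF)-\epsilon n^t .
\]
The output is therefore within $\epsilon n^t$ of $\ex(G,T,\FF)$. \qed

\section{Concluding remarks and open questions}\label{sec:remarks}

\subsection{Infinite families}

The theorem of \cite{ASS} for $T=K_2$ allows $\FF$ to be infinite. We can allow this for every $T$, keeping the conventions that subgraphs are spanning and that each forbidden graph has an edge. The algorithm needs only a finite amount of information about $\FF$, which can be built into it, so it suffices to extend Lemma \ref{lem:hom}. The choice of finite subfamilies below follows Alon and Shapira \cite{AS}, and the use of random representatives goes back to \cite{AFKS}.

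\begin{proposition}
Lemma \ref{lem:hom}, and hence Theorem \ref{thm:main}, also holds for infinite families $\FF$.
\end{proposition}

\begin{proof}
There are finitely many graphs on at most $k$ vertices. We can thus choose a finite nonempty $\FF_k\subseteq\FF$ such that any of these graphs that receives no homomorphism from a member of $\FF_k$ is $\Hhom$-free.

Let $H$ be a large $\FF$-free graph on $n$ vertices, and put $r=\lceil1/\delta\rceil$ and $k_0=1$. For $i=1,\dots,r+1$ apply Lemma \ref{lem:hom} to $H$ with the family $\FF_{k_{i-1}}$ and the parameter $\delta/(3r)$. This gives a bound $K_i$, a graph $R_i$ and a coloring $\sigma_i$, and we set $k_i=K_1\cdots K_i$. Neither the numbers $k_i$ nor the required lower bound on $n$ depend on $H$.

Let $D_i$ be the set of ordered pairs of vertices that each of $\sigma_1,\dots,\sigma_i$ sends to an edge. These sets are nested, so $|D_i\setminus D_{i+1}|\leq\delta n^2$ for some $1\leq i\leq r$. At most $i\delta n^2/r\leq\delta n^2$ edges of $H$ lie outside $D_i$. The colorings $\sigma_1,\dots,\sigma_i$ jointly split $V(H)$ into at most $k_i$ classes, and $D_i$ is a union of products $A\times B$ of distinct classes.

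Pick a vertex $x_A$ from each class $A$, independently and uniformly. Let $R$ be the graph on the classes in which $A$ and $B$ are joined when $(x_A,x_B)\in D_{i+1}$. The map $A\mapsto\sigma_{i+1}(x_A)$ is a homomorphism from $R$ to $R_{i+1}$, so no member of $\FF_{k_i}$ has a homomorphism to $R$. As $v(R)\leq k_i$, it follows that $R$ is $\Hhom$-free.

Color each vertex by its class. For $A\times B\subseteq D_i$ the pair $(x_A,x_B)$ is uniform in $A\times B$, so the expected number of pairs in $D_i$ that are not sent to an edge of $R$ equals $|D_i\setminus D_{i+1}|$. For some choice of the vertices $x_A$ the coloring therefore loses at most $2\delta n^2$ edges of $H$, and we can take $K=k_r$.
\end{proof}

\subsection{The running time}

The algorithm finds a nearly optimal subgraph, and not only its value. We have made no attempt to make it fast. The bound on $K$ is of tower type, and since all sets $S$ are enumerated, the degree of the polynomial depends on $\epsilon$. Theorem \ref{thm:main} permits this, but algorithms based on regular partitions, such as the $O(n^2)$ algorithm of \cite{ASS}, do better in this respect.

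Fox and Zhao \cite{FZ} showed that already for $\FF=\{K_3\}$ the best possible $K$ in Lemma \ref{lem:hom} grows faster than the exponential of any polynomial in $1/\delta$. This limits methods that search over the graphs $R$, but says nothing about other methods. How fast must the running time in Theorem \ref{thm:main} grow with $1/\epsilon$?

\end{document}
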